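\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}

\title{General Form and Self-Adjointness of Interior--Boundary Conditions on Codimension-1 Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\scp}[2]{\langle #1|#2 \rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
An interior--boundary condition (IBC) ties the boundary values of a wave function to its values in another sector of configuration space. Tumulka proposed a family of IBCs for Schr\"odinger operators on codimension-1 boundaries, and asked for proofs that it is the most general one and that it defines self-adjoint Hamiltonians. We show that both statements need correction, and we prove corrected versions. First, we determine all IBCs that balance probability point by point. The proposed family is the part in which a certain coupling matrix is invertible, and it is empty when the spin dimensions of the sectors differ. Second, we give a pointwise condition on smooth coefficients that yields self-adjointness for any spin and dimension. For scalar wave functions on a compact configuration space it is necessary as well as sufficient. For generic scalar coefficients we also compute the deficiency indices.
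\end{abstract}

\section{Introduction}

In a quantum theory with particle creation, probability moves between the sectors of a configuration space $\Q$. An interior--boundary condition (IBC) achieves this by relating the wave function $\psi$ at a boundary point $q$ to $\psi$ at an interior point $f(q)$. A matching term in the Hamiltonian returns at $f(q)$ what has flowed into the boundary at $q$. Such conditions can replace an ultraviolet cut-off \cite{Yaf92,TT21,LSTT18}.

For boundaries of codimension~1, Tumulka \cite{Tum} wrote down a family of IBCs with variable coefficients $\alpha,\beta,\gamma,\delta$ and checked formally that they conserve probability. He left open whether the family is exhaustive and whether its Hamiltonians are self-adjoint. We treat both questions.

Theorem~\ref{thm:form} derives the general form of an IBC from the balance of probability alone, with no ansatz and no smoothness of coefficients. The resulting family is strictly larger than Tumulka's. Theorem~\ref{thm:sa} and Corollary~\ref{cor:sa} concern smooth coefficients. For scalar wave functions on a compact $\Q$ they say, in his notation, that
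\be\label{intro}
H\text{ is self-adjoint}\ \Longleftrightarrow\ H\text{ is bounded below}\ \Longleftrightarrow\ \sup_{\beta\neq0}\frac{\alpha}{\beta}<\infty\,,
\ee
where $H$ is taken on the $H^2$ functions that obey the IBC. Nothing is assumed about the zero set of $\beta$ or its order of vanishing. The underlying local statement holds on non-compact spaces with countably many sectors, and sufficiency holds for any spin. Theorem~\ref{thm:def} shows that if $\beta$ has only simple zeros, both deficiency indices equal the number of zeros.

Self-adjointness was known for a Dirichlet-type IBC on a half-plane \cite{TT16}. Binz and Lampart \cite{BL} treat constant $\alpha,\beta,\gamma,\delta$ in an abstract setting and classify certain more general self-adjoint IBCs by operator-theoretic conditions; see also \cite{Pos20}, and \cite{STT19} for Dirac operators. These works do not give a criterion in terms of coefficient functions that degenerate on part of the boundary.

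Several of our tools come from the theory of ordinary boundary conditions. Their description by unitary operators is standard \cite{AIM05}, and semiboundedness under a two-sided spectral gap is proved in \cite{ILP15}. For a scalar Robin condition that degenerates with the repulsive sign, regularity goes back to Kannai \cite{Kan76} and Taira \cite{Tai95}; Kannai also studied hypoellipticity in two dimensions in detail. Our sufficiency proof extends their reduction to the boundary to matrix coefficients and coupled sectors. Berry and Dennis \cite{BD08} and Marletta and Rozenblum \cite{MR09} found that a simple zero of the coefficient destroys self-adjointness in a planar model. Nazarov and Popoff \cite{NP18} obtained indices $(1,1)$ for one such zero on a planar domain, and we use the singular solutions of these papers. To our knowledge, the necessity in \eqref{intro} for arbitrary smooth coefficients and arbitrary dimension is new even without coupling between sectors.

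Section~\ref{sec:ex} illustrates the results, and Sections~\ref{sec:set} and \ref{sec:ibc} contain the definitions. We classify IBCs in Section~\ref{sec:cons}, prove the criterion in Section~\ref{sec:sa}, and compute deficiency indices in Section~\ref{sec:def}. Section~\ref{sec:sum} is a summary.

\section{Simple Example}\label{sec:ex}

Let $\Q$ consist of a flat torus $\TTT^{d-1}=(\RRR/2\pi\mathbb Z)^{d-1}$ and the cylinder $\TTT^{d-1}\times[0,1]$, where $d\ge2$. Impose the Neumann condition at $t=1$. For a smooth real function $\beta$, consider
\begin{align}
&\psi(y,0)+\beta(y)\,\partial_t\psi(y,0)=\psi(y)\,,\label{exibc}\\
&H\psi(y)=-\Delta\psi(y)-\partial_t\psi(y,0)\,,\qquad H\psi(y,t)=-\Delta\psi(y,t)\,.
\end{align}
This belongs to the family of \cite{Tum}, with $\alpha=1$, $\gamma=0$, $\delta=-1$, so probability is formally conserved for every $\beta$.

For constant $\beta>0$, the surface wave $e^{ik\cdot y-t/\beta}$ makes the left side of \eqref{exibc} vanish and has energy $|k|^2-\beta^{-2}$. A region where $\beta$ is small and positive therefore acts as a deep well. Our theorems give the following.
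\begin{itemize}
\item For constant $\beta$, and for $\beta=-\sin^2y_1$, the operator $H$ is self-adjoint on its $H^2$ domain.
\item For $\beta=\sin^2y_1$, it is neither self-adjoint nor bounded below.
\item For $\beta=\varepsilon\sin y_1$ with $\varepsilon\ne0$, it is closed, with deficiency indices $(2,2)$ if $d=2$ and $(\infty,\infty)$ if $d\geq3$.
\end{itemize}
So an arbitrarily small smooth perturbation of the Dirichlet-type IBC can fail to determine a time evolution.

Now let $\psi$ have two components on the cylinder and one on the torus, and put
\be\label{exspin}
\psi_1(y,0)=\psi(y)\,,\qquad \psi_2(y,0)=0\,,\qquad H\psi(y)=-\Delta\psi(y)-\partial_t\psi_1(y,0)\,.
\ee
This Hamiltonian is self-adjoint, but by Proposition~\ref{prop:tum} it does not satisfy the algebraic conditions of \cite{Tum}.

\section{General Setting}\label{sec:set}

As in \cite{Tum}, $\Q$ is a finite or countable disjoint union of smooth Riemannian manifolds with boundary, called sectors. Its interior is $\Q^\circ$. Over $\Q$ we have a Hermitian vector bundle $E$ with a metric connection, whose finite rank $r(q)$ may depend on the sector. The Hilbert space is $\Hilbert=L^2(\Q,E)$.

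We write $(\ ,\ )$ for the inner product in a fiber, and $\scp{\ }{\ }$ and $\scp{\ }{\ }_\partial$ for the $L^2$ products on $\Q$ and $\partial\Q$. All are antilinear in the first slot. The symbol $\|\ \|_p$ denotes the $H^p$ norm on the boundary. The spaces $H^k_\loc(\Q)$ and $C_c^\infty(\Q)$ are understood up to and including the boundary. The connection Laplacian is $\Delta$, and $V$ is a Hermitian potential. Masses are absorbed in the metric, and $\hbar^2/2=1$.

Let $f:\Sigma\to\Q^\circ$ be a smooth submersion on an open set $\Sigma\subseteq\partial\Q$. For $q\notin\Sigma$ we put $E_{f(q)}=\{0\}$, so that ordinary boundary conditions are included. In \cite{Tum} it is assumed that $\Sigma=\partial\Q$ and $r(f(q))\le r(q)$; we need neither. A section $s$ with $s(q)\in E_{f(q)}$ is transported to the interior by
\be
f_*s(x)=\int_{f^{-1}(x)}\nu_x(dq)\,s(q)\,,
\ee
where the fiber measures $\nu_x$ are fixed by $\scp{\eta}{f_*s}=\scp{\eta\circ f}{s}_\partial$.

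To a wave function $\psi$ we attach the boundary data
\be
u=\psi|_{\partial\Q}\,,\qquad v=\partial_n\psi\,,\qquad \varphi=\psi\circ f\,,
\ee
with $\partial_n$ the inward normal derivative. The data of a second wave function $\psi'$ carry primes. Green's formula reads
\be\label{green}
\scp{\psi}{-\Delta\psi'}=\scp{\nabla\psi}{\nabla\psi'}+\scp{u}{v'}_\partial\,.
\ee

\section{IBC and Hamiltonian}\label{sec:ibc}

At each boundary point $q$, choose a unitary $U$ on $E_q$, an arbitrary linear map $\kappa:E_{f(q)}\to E_q$, and a Hermitian $W$ on $E_{f(q)}$. Put
\be
A=\frac{U+1}{2}\,,\qquad B=\frac{U-1}{2i}\,,\qquad a=Au+Bv\,,\qquad c=Bu-Av\,.
\ee
The matrices $A,B$ and their adjoints commute, $AA^\dagger+BB^\dagger=1$, and $AB^\dagger$ is Hermitian. It follows that
\begin{gather}
u=A^\dagger a+B^\dagger c\,,\qquad v=B^\dagger a-A^\dagger c\,,\label{inv}\\
(u,v')-(v,u')=(c,a')-(a,c')\,.\label{sympl}
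\end{gather}
The IBC and the Hamiltonian belonging to $(U,\kappa,W)$ are
\begin{gather}
Au+Bv=\kappa\varphi\,,\label{IBC}\\
H\psi=(-\Delta+V)\psi+f_*s\,,\qquad s=\kappa^\dagger c+W\varphi\,.\label{Ham}
\end{gather}

On an eigenvector of $U$ with eigenvalue $e^{2i\theta}$, we have $A=e^{i\theta}\cos\theta$ and $B=e^{i\theta}\sin\theta$. The homogeneous condition $a=0$ then reads $v=-u\cot\theta$ if $\sin\theta\ne0$. By \eqref{green}, $\cot\theta$ measures how strongly the boundary attracts. Our criterion will be:
\begin{itemize}
\item[(C)] On every compact subset of $\partial\Q$ there is a constant $C$ with $AB^\dagger\le C\,BB^\dagger$.
\end{itemize}
Equivalently, $\cot\theta$ is locally bounded above on the eigenvalues $e^{2i\theta}\neq1$. The eigenvalue $1$ is allowed, and other eigenvalues may tend to it from one side. In particular the rank of $B$ may jump. For the scalar IBC $\alpha u+\beta v=\varphi$ of \cite{Tum}, one has $\cot\theta=\alpha/\beta$.

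\section{Conservation of Probability}\label{sec:cons}

The scheme of \cite{Tum} requires that what is lost at $q$ be gained at $f(q)$. For an operator acting as $-\Delta+V$ plus a source $f_*s$, this is the equation
\be\label{bal}
\Im(u,v)+\Im(\varphi,s)=0\qquad\text{almost everywhere on }\partial\Q\,.
\ee
Indeed, up to a common factor, the first term is the current out of the boundary, and the second is the contribution of $q$ to $\partial_t|\psi|^2$ at $f(q)$. In the next theorem, neither the domain nor the source is assumed to be given by a local formula.

\begin{thm}\label{thm:form}
Let $H$ be a densely defined operator in $\Hilbert$ with domain in $H^2_\loc(\Q)$. Suppose that $H\psi=(-\Delta+V)\psi+f_*s_\psi$, where $s_\psi$ is a measurable section depending linearly on $\psi$. Then \eqref{bal} holds for all $\psi\in D(H)$ if and only if there are measurable $U,\kappa,W$ such that every $\psi\in D(H)$ satisfies \eqref{IBC} and $s_\psi=\kappa^\dagger c+W\varphi$ almost everywhere.
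\end{thm}

We start at a single point $q$. Write $r=r(q)$ and $r'=r(f(q))$. On quadruples $x=(u,v,\varphi,s)$ define
\be
\Omega(x,x')=(u,v')-(v,u')+(\varphi,s')-(s,\varphi')\,.
\ee
The Hermitian form $i\Omega$ has signature $(r+r',r+r')$. A subspace on which $\Omega$ vanishes is called isotropic, and Lagrangian if its dimension is $r+r'$.

\begin{lem}\label{lem:alg}
The equations $a=\kappa\varphi$, $s=\kappa^\dagger c+W\varphi$ define a bijection from triples $(U,\kappa,W)$ to Lagrangian subspaces on which $\varphi$ takes all values.
\end{lem}

\begin{proof}
For a given triple, the solutions are parametrized freely by $(c,\varphi)$ and form an isotropic space by \eqref{sympl}.

Conversely, let $L$ be such a Lagrangian subspace and let $L_0=L\cap\{\varphi=0\}$, so that $\dim L_0=r$. If $(0,0,0,s)\in L$, then $(s,\varphi')=0$ for all $\varphi'$, so $s=0$. Hence $L_0$ projects onto an $r$-dimensional space of pairs $(u,v)$ with $\Im(u,v)=0$, that is, with $|u+iv|=|u-iv|$. There is thus a unique unitary $U$ with $U(u-iv)=-(u+iv)$ on $L_0$. This equation says $a=0$. Consequently $a=\kappa\varphi$ on $L$ for a unique $\kappa$. By \eqref{sympl}, on $L$ we have
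\[
0=\Omega(x,x')=(\varphi,s'-\kappa^\dagger c')-(s-\kappa^\dagger c,\varphi')\,.
\]
Taking $x\in L_0$ shows that $s-\kappa^\dagger c$ vanishes on $L_0$. So it equals $W\varphi$ on $L$ for a unique $W$, and the same identity shows that $W$ is Hermitian.
\end{proof}

These steps solve linear equations of constant rank, so they preserve measurable and smooth dependence on $q$.

\begin{proof}[Proof of Theorem~\ref{thm:form}]
Let $x_\psi=(u,v,\varphi,s_\psi)$. Equation \eqref{bal} says $\Omega(x_\psi,x_\psi)=0$, so sufficiency follows from Lemma~\ref{lem:alg}.

For necessity, recall that the measurable sections form a separable metrizable space under local convergence in measure. Choose $\psi_k\in D(H)$ such that the $x_{\psi_k}$ are dense among all $x_\psi$ and the $\psi_k$ are dense in $\Hilbert$. Let $I(q)$ be the span of the vectors $x_{\psi_k}(q)$. Each $x_\psi$ is an almost everywhere limit of a sequence of $x_{\psi_k}$, so $x_\psi(q)\in I(q)$ almost everywhere. By polarization of \eqref{bal}, $I(q)$ is isotropic for almost every $q$.

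The values of the $\psi_k$ span almost every fiber of $E$, since otherwise a nonzero $L^2$ section would be orthogonal to all $\psi_k$. Preimages of null sets under a submersion are null. Hence $\varphi$ takes all values on $I(q)$ for almost every $q$.

Finally, $I(q)$ is the graph of an isometry from a subspace of the positive eigenspace of $i\Omega$ into the negative eigenspace. The Gram--Schmidt procedure extends it measurably to a unitary map. Its graph is a Lagrangian subspace containing $I(q)$, to which Lemma~\ref{lem:alg} applies.
\end{proof}

We now locate the family of \cite{Tum}. There one takes a space $F$ of dimension $r-r'$ and imposes
\be\label{tum}
\alpha u+\beta v=\varphi\oplus0\in E_{f(q)}\oplus F\,,\qquad s=\gamma u+\delta v\,,
\ee
with $[\alpha|\beta]$ of rank $r$. Let $P$ be the projection to $E_{f(q)}$. The three algebraic conditions of \cite{Tum} state that $\alpha^\dagger P^\dagger\gamma$ and $\beta^\dagger P^\dagger\delta$ are Hermitian and that $\alpha^\dagger P^\dagger\delta-\gamma^\dagger P\beta=-1$. Together they amount to
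\be\label{tumcond}
\bigl(P(\alpha u+\beta v),\gamma u'+\delta v'\bigr)-\bigl(\gamma u+\delta v,P(\alpha u'+\beta v')\bigr)=(v,u')-(u,v')
\ee
for all $u,v,u',v'$.

\begin{prop}\label{prop:tum}
These conditions can be satisfied only if $r=r'$. They then describe exactly the triples with $\kappa$ invertible. If \eqref{tumcond} is required only for data whose $F$-component in \eqref{tum} vanishes, one obtains exactly the triples with $\kappa$ injective.
\end{prop}

\begin{proof}
The right side of \eqref{tumcond} is a form of rank $2r$. The left side factors through $E_{f(q)}\oplus E_{f(q)}$ and has rank at most $2r'\le2r$. Hence $r=r'$.

Under the weaker requirement, \eqref{tum} defines a Lagrangian subspace on which $\varphi$ takes all values, and in which $u=v=0$ implies $\varphi=0$. In the terms of Lemma~\ref{lem:alg}, this last property says $\ker\kappa=\{0\}$. Conversely, if $\kappa$ is injective, choose an isomorphism $G:E_q\to E_{f(q)}\oplus F$ with $G\kappa\varphi=\varphi\oplus0$. Then $Ga=\varphi\oplus0$ and $s=\kappa^\dagger c+WPGa$ have the form \eqref{tum}. For $r=r'$ the two requirements coincide.
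\end{proof}

The argument for generality in \cite{Tum} treats $u$ and $v$ as independent, which they are not when $F\ne\{0\}$. Even the weakened conditions miss all IBCs in which the coupling loses rank, including all those with $r'>r$.

\section{Self-Adjointness}\label{sec:sa}

From now on $V,U,\kappa$ are smooth. We assume that $\Sigma_0=\mathrm{supp}\,\kappa$, a closed subset of $\partial\Q$, lies in $\Sigma$, and that $f:\Sigma_0\to\Q$ is proper. Properness is automatic for compact $\Q$. A smooth $W$ supported in $\Sigma_0$ only adds $f_*W$ to $V$, so we set $W=0$.

Let $H$ be the operator \eqref{Ham} on
\be
D(H)=\bigl\{\psi\in\Hilbert\cap H^2_\loc(\Q):\ \eqref{IBC}\text{ holds and }H\psi\in\Hilbert\bigr\}\,,
\ee
and let $H_c$ be its restriction to $C_c^\infty(\Q)\cap D(H)$. For compact $\Q$, the domain $D(H)$ consists of all $H^2$ sections obeying the IBC.

\begin{thm}\label{thm:sa}
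Condition {\rm(C)} implies both of the following.
\begin{itemize}
\item[\rm(i)] $H_c^*=H$.
\item[\rm(ii)] For each compact $K\subseteq\Q$, $H_c$ is bounded below on sections supported in $K$.
\end{itemize}
Suppose that $\dim\ker B(q)\le1$ for all $q$, as is always the case for scalar wave functions. Then {\rm(C)}, {\rm(i)} and {\rm(ii)} are equivalent. If they fail, no self-adjoint extension of $H_c$ has its domain in $H^2_\loc(\Q)$.
\end{thm}

\begin{cor}\label{cor:sa}
Assume {\rm(C)}. Suppose that $\Q$ is compact, or more generally that $H_c$ is bounded below and there is a smooth proper function $\zeta:\Q\to[0,\infty)$ with bounded gradient, $\partial_n\zeta=0$, and $\zeta\circ f=\zeta$ on $\Sigma_0$. Then $H$ is self-adjoint and bounded below, and $D(H_c)$ is a core.

If $\Q$ is compact and $\dim\ker B\le1$, then self-adjointness of $H$, semiboundedness from below, and {\rm(C)} are equivalent.
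\end{cor}

\subsection{The Adjoint}

We use two standard facts. A boundary component that is a single point requires no regularity theory, and we pass over that case.

(F1) The maps $\psi\mapsto\kappa\varphi$ and $c\mapsto f_*\kappa^\dagger c$ between $\Q^\circ$ and $\partial\Q$ are continuous on $H^p_\loc$ for every real $p$, and preserve compactness of supports. For integers $p\ge0$ this is clear in coordinates in which $f$ is a projection. The two maps are adjoint, so duality and interpolation give the rest. Also, $f(\Sigma_0)$ is closed, so it misses a neighborhood of $\partial\Q$.

(F2) There is a pseudodifferential operator $N$ on $\partial\Q$, the local Neumann-to-Dirichlet operator, of order $-1$ and with principal symbol $|\xi|^{-1}$ times the identity, which has the following properties (see \cite[Ch.~2]{LM} and \cite[\S20.1]{Hor}). Let $\psi\in L^2$ and $\Delta\psi\in H^k$ near a boundary point, with $k\ge0$ an integer. Then, near that point:
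\begin{itemize}
\item $u\in H^{-1/2}$ and $v\in H^{-3/2}$, and the antisymmetrized Green formula holds against smooth sections;
\item $u+Nv\in H^{k+3/2}$;
\item $\psi\in H^{k+2}$ if $v\in H^{k+1/2}$.
\end{itemize}
On compact $\Q$ the corresponding norm estimates hold.

Given $\eta\in C_c^\infty(\Q^\circ)$ and $c'\in C_c^\infty(\partial\Q)$, we can use \eqref{inv} to add to $\eta$ a section supported in an arbitrarily thin collar, such that the sum lies in $D(H_c)$ and has the prescribed $c'$. The added term can be made small in $L^2$, so $H_c$ is densely defined. It is symmetric by \eqref{green} and \eqref{sympl}.

\begin{lem}\label{lem:adj}
We have $H\subseteq H_c^*$. Every $\psi\in D(H_c^*)$ has $\Delta\psi\in L^2_\loc$ near $\partial\Q$, and satisfies $a=\kappa\varphi$ and $H_c^*\psi=(-\Delta+V)\psi+f_*\kappa^\dagger c$ as distributions.
\end{lem}

\begin{proof}
Let $\psi\in D(H_c^*)$. Testing with $C_c^\infty(\Q^\circ\setminus f(\Sigma_0))$ gives $(-\Delta+V)\psi=H_c^*\psi$ near $\partial\Q$, so (F2) applies. For $\psi'\in D(H_c)$, Green's formula and \eqref{sympl} give
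\[
\scp{\psi}{H_c\psi'}=\scp{(-\Delta+V)\psi+f_*\kappa^\dagger c}{\psi'}+\scp{\kappa\varphi-a}{c'}_\partial\,.
\]
Taking $\psi'$ supported in a collar, with arbitrary $c'$, yields $a=\kappa\varphi$. Arbitrary interior values of $\psi'$ then yield the formula for $H_c^*\psi$. The displayed identity also holds for $\psi\in D(H)$, whence $H\subseteq H_c^*$.
\end{proof}

\subsection{Sufficiency}

\begin{lem}\label{lem:reg}
Let {\rm(C)} hold near a boundary point. Suppose that $\psi\in L^2$, $\Delta\psi\in H^k$ and $a\in H^p$ near that point, where $p\le k+\frac32$. Then $u\in H^p$ and $v\in H^{p-1}$ there.
\end{lem}

\begin{proof}
Take $\tau>C$ and put $w=v+\tau u$. The matrix $A-\tau B$ is invertible, and
\[
(A-\tau B)^{-1}a=u-bw\,,\qquad b=-(A-\tau B)^{-1}B\,.
\]
The smooth matrix $b$ is Hermitian. Its eigenvalues are $0$ or $(\tau-\cot\theta)^{-1}$, so $b\ge0$. Applying a parametrix of $1-\tau N$ to $u+Nv$, we get $u+N'w\in H^{k+3/2}$, where $N'$ has the same principal symbol as $N$. Therefore $(b+N')w\in H^p$.

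We claim that $w\in H^{\sigma-1/2}_\loc$ implies $w\in H^\sigma_\loc$ whenever $\sigma\le p-1$. Multiply $w$ by a cut-off $\chi$ supported in a chart with an orthonormal frame. Since $[N',\chi]$ has order $-2$, we have $h:=(b+N')\chi w\in H^{\sigma+1}$. After modifying $b$ and $N'$ away from $\mathrm{supp}\,\chi$, we may work on Euclidean space, with $b\ge0$ compactly supported and $N'$ uniformly elliptic.

Let $J=\langle D\rangle^{\sigma+1/2}\langle\varepsilon D\rangle^{-2}$ and $w_\varepsilon=J\chi w$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. As $J$ is scalar, the operators
\[
JN'J^{-1}-N'\qquad\text{and}\qquad JbJ^{-1}+J^{-1}bJ-2b=J^{-1}[J,[J,b]]J^{-1}
\]
have order $-2$, uniformly in $0<\varepsilon\le1$. From $b\ge0$ and G{\aa}rding's inequality for $N'$, we obtain
\[
\|w_\varepsilon\|_{-1/2}^2\lesssim\Re\scp{w_\varepsilon}{Jh}_\partial+C'\|w_\varepsilon\|_{-1}^2
\lesssim\|w_\varepsilon\|_{-1/2}\|h\|_{\sigma+1}+\|\chi w\|_{\sigma-1/2}^2\,.
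\]
Letting $\varepsilon\to0$ proves the claim. Iteration gives $w\in H^{p-1}$. Then $u\in H^p$, because $u+N'w\in H^p$, and $v=w-\tau u\in H^{p-1}$.
\end{proof}

\begin{proof}[Proof that {\rm(C)} implies {\rm(i)}]
Let $\psi\in D(H_c^*)$; all Sobolev spaces here are local. Initially $c\in H^{-3/2}$. By Lemma~\ref{lem:adj}, (F1) and interior regularity, $\psi\in H^{1/2}$ on $\Q^\circ$. Thus $a=\kappa\varphi\in H^{1/2}$, and Lemma~\ref{lem:reg} gives $c\in H^{-1/2}$. A second round gives $\psi\in H^{3/2}$ on $\Q^\circ$, then $a\in H^{3/2}$, then $v,c\in H^{1/2}$. Now $\psi\in H^2$ near the boundary by (F2), and in the interior by the equation. So $\psi\in D(H)$.
\end{proof}

If $\psi$ is an eigenvector of $H_c^*$, the iteration can be continued indefinitely, and $\psi$ is smooth.

\begin{proof}[Proof that {\rm(C)} implies {\rm(ii)}]
For $\psi\in D(H_c)$,
\[
\scp{\psi}{H\psi}=\|\nabla\psi\|^2+\scp{\psi}{V\psi}+\int_{\partial\Q}\bigl[(u,v)+(a,c)\bigr]\,.
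\]
By \eqref{inv}, the integrand equals
\[
(a,AB^\dagger a)-(c,AB^\dagger c)+2\,\Re(B^\dagger a,B^\dagger c)\,.
\]
Using (C) and $B^\dagger c=u-A^\dagger a$, we bound it below by $-C'(|u|^2+|a|^2)$. For $\psi$ supported in $K$ we have $\|a\|_0=\|\kappa\varphi\|_0\lesssim\|\psi\|$ and $\|u\|_0^2\le\varepsilon\|\nabla\psi\|^2+C_\varepsilon\|\psi\|^2$. This proves (ii).
\end{proof}

\subsection{Necessity}

The idea is to magnify the boundary near a point where (C) fails. Only two limiting problems arise, and the next lemma treats both. Let $\Delta_0$ be the Euclidean Laplacian on $\{(y,t):y\in\RRR^{d-1},\,t\ge0\}$, with $d\ge2$. Let $b_*(y)$ be either the constant $-1$ or the function $my_1$ with $m>0$. Call a smooth compactly supported $\Phi$ \emph{admissible} if $\Phi=b_*\partial_t\Phi$ at $t=0$. Below, $\chi$ denotes a real cut-off function on $\RRR$ equal to $1$ near $0$.

\begin{lem}\label{lem:model}
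{\rm(a)} Some admissible $\Phi$ has $\scp{\Phi}{-\Delta_0\Phi}<0$.

{\rm(b)} For each $\varepsilon>0$ there are an admissible $\Phi$ and a smooth compactly supported vector field $X$, tangent to the boundary, with $\Delta_0\Phi=\mathrm{div}\,X$ and $\|X\|<\varepsilon\|\nabla\Phi\|$.
\end{lem}

\begin{proof}
First let $d=2$, and write $y_1+it=\rho e^{i\vartheta}$. Introduce the conformal coordinates
\[
(\sigma_1,\sigma_2)=(y_1,-t)\ \text{ if }b_*=-1\,,\qquad
(\sigma_1,\sigma_2)=\frac{(\log\rho,\vartheta)}{m}\ \text{ if }b_*=my_1\,.
\]
Thus $\sigma_1\in\RRR$, while $\sigma_2$ ranges over $(-\infty,0]$ or $[0,\pi/m]$. In both cases $\partial_t\sigma_1=0$ and $b_*\partial_t=\partial/\partial\sigma_2$ on the boundary.

Let $g(\sigma_2)=e^{\sigma_2}\chi(\sigma_2/L)$ with $L$ large. Then $g''-g=O(e^{\sigma_2}/L)$, and $g(\sigma_2)k(\sigma_1)$ is admissible for every $k\in C_c^\infty(\RRR)$.

For (a), take $\Phi=gk$ with $k=\chi(\sigma_1/L)$. By conformal invariance,
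\[
\scp{\Phi}{-\Delta_0\Phi}=-\iint gk\,(g''k+gk'')\,d\sigma_1d\sigma_2=-L\int\chi^2\int e^{2\sigma_2}d\sigma_2+O(1)<0\,.
\]
For (b), take $k=e^{i\sigma_1}\chi(\sigma_1/L)$ and
\[
\Phi=gk'\,,\qquad X=(g''k+gk'')\nabla\sigma_1\,.
\]
Since $\sigma_1$ is harmonic, $\mathrm{div}\,X=|\nabla\sigma_1|^2(g''k'+gk''')=\Delta_0\Phi$. Since $k''+k=O(1/L)$ on an interval of length $O(L)$, we have $\|X\|^2=O(1/L)$. On the other hand $\|\nabla\Phi\|^2\gtrsim L$.

For $d>2$, multiply $\Phi$ by an $L^2$-normalized, slowly varying cut-off $\Theta$ in the remaining variables, and replace $X$ by $\Theta X+\Phi\nabla\Theta$. The additional terms are as small as we like.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:sa}]
Assume that $\dim\ker B\le1$ and that (C) fails.

\emph{Step 1: Rescaling.} There are points $q_j\to q_0$ at which $U$ has eigenvalues $e^{2i\theta_j}$ with $\theta_j\downarrow0$. The sector of $q_0$ therefore has dimension $d\ge2$. The eigenvalue $1$ of $U(q_0)$ is simple. It extends to a smooth eigenvalue $e^{2i\theta}$, with $\theta(q_0)=0$ and a smooth unit eigenvector $\mathbf e$. Extend $\mathbf e$ by parallel transport along the normals, and let $t$ be the distance from the boundary. For $\psi=\Psi\mathbf e$ supported near $q_0$, the IBC reads
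\[
\Psi=b\,\partial_t\Psi\quad\text{at }t=0\,,\qquad b:=-\tan\theta\,.
\]

If $db(q_0)=0$, put $p_j=q_j$ and $h_j=-b(q_j)>0$. If $db(q_0)\ne0$, put $p_j=q_0$ and $h_j=1/j$. Let $y$ be normal coordinates on $\partial\Q$ centered at $p_j$; in the second case orient them so that $db(q_0)=m\,dy_1$ with $m>0$. Then $b_j(y):=b(h_jy)/h_j$ converges in $C^\infty_\loc$ to $b_*=-1$ or to $b_*=my_1$, respectively.

For admissible $\Phi$ define
\begin{align*}
\Phi_j(y,t)&=\bigl(b_j(y)-b_*(y)\bigr)\,\partial_t\Phi(y,0)\,\chi(t)\,,\\
\psi_j(y,t)&=h_j^{1-d/2}\,(\Phi+\Phi_j)(y/h_j,t/h_j)\,\mathbf e\,.
\end{align*}
Then $\psi_j\in D(H_c)$ for large $j$, and $\Phi_j\to0$ with all derivatives. The supports of the $\psi_j$ shrink to $q_0$, and
\be\label{limits}
\|\psi_j\|\to0\,,\qquad\|\nabla\psi_j\|\to\|\nabla\Phi\|\,,\qquad\scp{\psi_j}{H\psi_j}\to\scp{\Phi}{-\Delta_0\Phi}\,.
\ee
The source does not contribute to the last limit, because $\psi_j$ vanishes on $f(\Sigma_0)$. By Lemma~\ref{lem:model}(a), statement (ii) fails.

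\emph{Step 2: An inequality.} Suppose that $H_c$ has a closed extension $\tilde H$ with a point $z$ in its resolvent set, such that $D(\tilde H)$ and $D(\tilde H^*)$ both lie in $H^2_\loc$. A self-adjoint extension with domain in $H^2_\loc$ is of this kind. If (i) holds, so is any maximal symmetric extension, with $z=i$ or $z=-i$. It therefore remains to derive a contradiction.

Choose a real $\chi_0\in C_c^\infty(\Q)$ equal to $1$ on a neighborhood $K$ of $q_0$ and on $f(K\cap\Sigma_0)$. Take Sobolev spaces over a compact Lipschitz neighborhood of $\mathrm{supp}\,\chi_0$, and let $\|\ \|_*$ be the norm dual to $H^1$. By the closed graph theorem, $T=\chi_0(\tilde H-z)^{-1}\chi_0$ and $T^*$ are bounded from $L^2$ to $H^2$. So $T$ is also bounded from $(H^2)^*$ to $L^2$, and by interpolation from $(H^1)^*$ to $H^1$. Since $\psi_j=T(H-z)\psi_j$, we get
\be\label{H1}
\|\nabla\psi_j\|\le C_1\|(H-z)\psi_j\|_*\,,
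\ee
with $C_1$ independent of $j$ and $\Phi$.

\emph{Step 3: The contradiction.} Take $\Phi$ and $X$ from Lemma~\ref{lem:model}(b). We estimate the parts of $(H-z)\psi_j$ in the norm $\|\ \|_*$.
\begin{itemize}
\item The Euclidean Laplacian of the $\Phi$-part of $\psi_j$ is the divergence of $h_j^{-d/2}X(\cdot/h_j)$. This field is tangent to the boundary and has norm $\|X\|$. Integration by parts bounds the contribution by $C_2\|X\|$, with $C_2$ independent of $j$ and $\Phi$.
\item The difference $\Delta-\Delta_0$ has second-order coefficients $O(|y|+t)$. Applied to the $\Phi$-part, it gives a sequence that is bounded in $L^2$ and has shrinking supports. This sequence tends to $0$ weakly in $L^2$, hence in $\|\ \|_*$ by Rellich's theorem.
\item The $\Phi_j$-part has zero normal derivative, and its gradient tends to $0$ in $L^2$. By \eqref{green}, its Laplacian tends to $0$ in $\|\ \|_*$.
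\item The term $(V-z)\psi_j$ tends to $0$ in $L^2$.
\item For the source, note that $\|u_j\|_0^2=O(h_j)$. By \eqref{green} and the preceding bounds, $v_j$ is bounded in $H^{-1/2}$. Any weak limit is supported at $q_0$, and no nonzero element of $H^{-1/2}$ has point support. Thus $v_j\to0$ and $c_j\to0$ in $H^{-1}$. By (F1), $\|f_*\kappa^\dagger c_j\|_*\to0$.
\end{itemize}
Now \eqref{limits} and \eqref{H1} give $\|\nabla\Phi\|\le C_1C_2\|X\|$. This contradicts Lemma~\ref{lem:model}(b) for small $\varepsilon$.
\end{proof}

\subsection{Global Statements}

\begin{proof}[Proof of Corollary~\ref{cor:sa}]
For compact $\Q$, use (ii) and take $\zeta=0$. In general we follow Wienholtz's cut-off argument \cite{Wie58}. Choose $\Lambda$ with $H_c+\Lambda\ge1$, and let $(H_c^*+\Lambda)\psi=0$. We saw that $\psi$ is smooth. Put $\chi_k=\chi(\zeta/k)$. The assumptions on $\zeta$ imply that $\chi_k\psi\in D(H_c)$ and that $\chi_k$ commutes with the source term. Integration by parts gives
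\[
\|\chi_k\psi\|^2\le\scp{\chi_k\psi}{(H_c+\Lambda)\chi_k\psi}=\bigl\||\nabla\chi_k|\psi\bigr\|^2\to0\,.
\]
So $\psi=0$, and $H_c$ is essentially self-adjoint with closure $H_c^*=H$. The last assertion now follows from Theorem~\ref{thm:sa}.
\end{proof}

The corollary covers the half-space example of \cite[Sec.~2]{Tum}, with smooth bounded $\alpha,\beta,\gamma,\delta$ and smooth $V$ bounded below. If $\alpha/\beta$ is bounded above, the proof of (ii) has uniform constants, and $\zeta(q)=(1+|q|^2)^{1/2}$ shows that $H$ is self-adjoint. If $\alpha/\beta$ is not locally bounded above, then $H$ is not self-adjoint.

The hypothesis $\dim\ker B\le1$ cannot be dropped from the converse. Take $\Q=\TTT^5\times[0,1]$, $E=\CCC^4$, $V=0$ and $\kappa=0$. Let $\Gamma_1,\dots,\Gamma_5$ be anticommuting Hermitian matrices with square $1$, and impose
\[
u=bv\,,\qquad b=M\sum_j\Gamma_j\sin y_j\,.
\]
This corresponds to the smooth unitary $U=(1-ib)(1+ib)^{-1}$. The values of $\cot\theta$ are $\pm M^{-1}(\sum_j\sin^2y_j)^{-1/2}$, so (C) fails. By the Hardy and Rellich inequalities in five dimensions, multiplication by $b^{-1}$ maps $H^1\to L^2$ and $H^2\to H^1$ with norm $O(1/M)$. It therefore maps $H^{3/2}\to H^{1/2}$ with such a norm. For large $M$, the map $\psi\mapsto((1-\Delta)\psi,\,v-b^{-1}u)$ is a small perturbation of the Neumann isomorphism $H^2\to L^2\oplus H^{1/2}$. So the symmetric operator $H+1$ is onto, and $H$ is self-adjoint.

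\section{Application: Coefficients That Change Sign}\label{sec:def}

When (C) fails, one might hope that taking the closure of $H$ restores self-adjointness. For generic scalar coefficients it does not.

\begin{thm}\label{thm:def}
Let $\Q$ be compact and let $E$ have rank $1$ on $\partial\Q$. Suppose that $d\theta\ne0$ at every point of $Z=\{q:B(q)=0\}$. Then $H$ is closed, and its deficiency indices are
\be
n_+=n_-=\#Z\in\{0,1,2,\dots,\infty\}\,,
\ee
whatever the coupling $\kappa$. In particular, both are infinite if $Z$ meets a sector of dimension at least $3$.
\end{thm}

By Sard's theorem, the hypothesis holds for an open dense set of smooth $U$.

\begin{proof}
\emph{Step 1: An estimate.} Let $\mathcal X=\{\psi\in H^2:a\in H^{3/2}\}$, with norm $\|\psi\|_{H^2}+\|a\|_{3/2}$. We claim that
\be\label{apriori}
\|\psi\|_{H^2}\lesssim\|\Delta\psi\|+\|\psi\|+\|a\|_{3/2}\qquad\text{on }\mathcal X\,.
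\ee
Put $h=(B-AN)v=a-A(u+Nv)$. By (F2), $\|h\|_{3/2}$ is bounded by the right side of \eqref{apriori}. Since $\|v\|_0\le\varepsilon\|\psi\|_{H^2}+C_\varepsilon\|\psi\|$, it suffices to prove $\|v\|_{1/2}\lesssim\|h\|_{3/2}+\|v\|_0$. By Friedrichs' mollifier lemma, we may take $v$ smooth.

We use a positive commutator. The function $b_0=\bar AB=\sin\theta\cos\theta$ is real. Let $S$ be a symmetric pseudodifferential operator with principal symbol $|\xi|\,(db_0\cdot\xi)$. The operator $S|A|^2N$ has order $1$ and a real principal symbol, so
\[
-2\,\Im\scp{Sv}{\bar Ah}_\partial=\scp{v}{i[S,b_0]v}_\partial+O(\|v\|_0^2)\,.
\]
The principal symbol of $i[S,b_0]$ is $|\xi||db_0|^2+(db_0\cdot\xi)^2/|\xi|$. Moreover $\|Bv\|_{1/2}\lesssim\|h\|_{1/2}+\|v\|_0$, and $|db_0|^2+|B|^2>0$ everywhere. G{\aa}rding's inequality therefore gives
\[
\|v\|_{1/2}^2\lesssim\|h\|_{3/2}\|v\|_{1/2}+\|h\|_{1/2}^2+\|v\|_0^2\,,
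\]
and \eqref{apriori} follows.

\emph{Step 2: Removing the coupling.} For $z=\pm i$, define $T_\kappa:\mathcal X\to\Hilbert\oplus H^{3/2}(\partial\Q)$ by
\[
T_\kappa\psi=\bigl((-\Delta+V-z)\psi+f_*\kappa^\dagger c,\ a-\kappa\varphi\bigr)\,.
\]
By \eqref{apriori}, $T_0$ has closed range and finite-dimensional kernel. By (F1), $T_\kappa-T_0$ is compact. Hence $T_\kappa$ has the same two properties and the same index, possibly $-\infty$ \cite[Thm.~IV.5.26]{Kato}.

The kernel of $T_\kappa$ is $\ker(H-z)=\{0\}$. So $\|\psi\|_{H^2}\lesssim\|(H-z)\psi\|$ on $D(H)$, and $H$ is closed. The second component of $T_\kappa$ is onto, by \eqref{inv} and the trace theorem. The index of $T_\kappa$ is therefore minus the codimension of the range of $H-z$. Thus $n_\pm$ do not depend on $\kappa$, and we set $\kappa=0$.

\emph{Step 3: Lower bound.} Near a point of $Z$, let $y_1$ be the signed distance from $Z$ within $\partial\Q$. Let $y'$ be coordinates on $Z$, constant along the normal geodesics, and write $y_1+it=\rho e^{i\vartheta}$. In a unit frame $\mathbf e$ parallel along the normals to $\partial\Q$, the boundary condition is $\Psi=b\,\partial_t\Psi$, where
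\[
b=-\tan\theta=m(y')y_1+m_2(y')y_1^2+O(y_1^3)\,,\qquad m>0\,.
\]
Taylor expansion of the coefficients gives $\Delta=\partial_1^2+\partial_t^2+L_1+L_2$. Here
\[
L_1=\ell_0(y')\,t\,\partial_1^2+\ell_1(y')\partial_1+\ell_2(y')\partial_t\,,
\]
and $L_2$ does not lower the order of vanishing in $\rho$, apart from logarithms caused by $y'$-derivatives of exponents.

For $\Theta\in C_c^\infty$ and $\omega=\pm1/m$, put
\[
\Psi_0=\Theta(y')\,\rho^{i\omega}e^{\vartheta/m}\,,\qquad\Psi_1=\Theta(y')\,\rho^{1+i\omega}g(\vartheta,y')\,.
\]
Then $\Psi_0$ is harmonic in $(y_1,t)$ and obeys $\Psi_0=my_1\partial_t\Psi_0$ at $t=0$. We choose $g$ so that
\[
(\partial_1^2+\partial_t^2)\Psi_1=-L_1\Psi_0\,,\qquad
\Psi_1-my_1\partial_t\Psi_1=m_2y_1^2\partial_t\Psi_0\ \text{ at }t=0\,.
\]
With $\mu=1+i\omega$, these equations prescribe $g''+\mu^2g$ on $[0,\pi]$ and $g-mg'$ at both ends. The determinant of this problem is a nonzero multiple of $(1+m^2\mu^2)\sin\pi\mu\neq0$, so a smooth solution $g$ exists.

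Let $\Psi=\chi(\rho)(\Psi_0+\Psi_1)$, with $\chi$ of small support. Then $\Delta\Psi=O(\log^2\rho)$, which is square integrable. The defect $R=(\Psi-b\,\partial_t\Psi)|_{t=0}$ is $O(y_1^2)$ and has second derivatives $O(\log^2|y_1|)$, so $R\in H^2(\partial\Q)$. Hence $\psi_\Theta=(\Psi-\chi(t)R)\,\mathbf e$ has $\Delta\psi_\Theta\in L^2$ and satisfies the boundary condition off $Z$.

To see that $\psi_\Theta\in D(H^*)$, let $\eta\in D(H)$ and apply Green's formula on $\{\rho>\varepsilon\}$. The only remaining terms lie on $\rho=\varepsilon$ and are bounded by a constant times $\int(|\eta|+\varepsilon|\nabla\eta|)\,d\vartheta\,dy'$. The boundary value of $\eta$ is $O(\rho)|\partial_t\eta|$, so integration in $\vartheta$ shows that $\eta/\rho\in L^2$. Thus
\[
\int_0\frac{d\varepsilon}{\varepsilon}\int_{\rho=\varepsilon}\bigl(|\eta|^2+\varepsilon^2|\nabla\eta|^2\bigr)\,d\vartheta\,dy'<\infty\,,
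\]
and these terms tend to zero along a sequence of $\varepsilon$.

The same formula, applied to $\psi_\Theta$ in both slots, gives
\be
\Im\scp{\psi_\Theta}{H^*\psi_\Theta}=\lim_{\varepsilon\to0}\Im\int_{\rho=\varepsilon}\bar\Psi_0\,\partial_\rho\Psi_0
=\pm\frac12\int_Z|\Theta|^2\bigl(e^{2\pi/m}-1\bigr)\,.
\ee
This is a flux of probability out of or into $Z$. By von Neumann's formula, the form $\Im\scp{\psi}{H^*\psi}$ has signature $(n_+,n_-)$ on $D(H^*)/D(H)$. Using disjoint neighborhoods of points of $Z$, we conclude that $n_\pm\ge\#Z$.

\emph{Step 4: Upper bound.} Let $Z$ be finite, so that its points lie in two-dimensional sectors, and let $\psi\in D(H^*)\subseteq D(H_c^*)$. By Lemmas~\ref{lem:adj} and \ref{lem:reg}, $\psi$ is locally $H^2$ off $Z$. Near a point of $Z$, let $y$ be arc length and $w=\chi(y)v$. Then $w\in H^{-3/2}$ and $(b+N)w\in H^{3/2}$.

If $w\in H^p$ with $p\le\frac12$, this equation gives $yw\in H^{p+1}$. Multiplying it by $y/b=m^{-1}+O(y)$, we obtain
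\[
yw+m^{-1}\langle D\rangle^{-1}w\in H^{p'}\,,\qquad p'=\min(\tfrac32,\,p+2)\,.
\]
For $G(\xi)=e^{-i\,\mathrm{arsinh}(\xi)/m}\,\hat w(\xi)$ this says $\langle\xi\rangle^{p'}G'\in L^2$. By Hardy's inequality, $w\in H^{p'-1}$ if $p'<\frac12$. If $p'>\frac12$, the limits $G(\pm\infty)$ exist, and $w\in H^{p'-1}$ provided both vanish.

Starting with $p=-\frac74$, we find $w\in H^{-3/4}$, so the limits exist. If they vanish, we find $w\in H^{1/4}$ and then $w\in H^{1/2}$. Thus $2\,\#Z$ linear conditions force $\psi\in D(H)$. Hence $n_++n_-\le2\,\#Z$.
\end{proof}

\section{Summary}\label{sec:sum}

Every operator of Schr\"odinger type that balances probability point by point obeys an IBC of the form \eqref{IBC}, with the Hamiltonian \eqref{Ham}. The family proposed in \cite{Tum} is the case of invertible $\kappa$.

For smooth coefficients, condition (C) ensures that no further condition is needed at the boundary, and it gives self-adjointness on compact spaces and on suitable complete ones. For scalar wave functions it is also necessary. In the generic scalar case on a compact space, the IBC determines the dynamics exactly when the coefficient of the normal derivative has no zero.

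Three matters are not settled here. We have no necessary and sufficient condition when $\ker B$ has dimension greater than one. If (C) fails at degenerate zeros, as for $\beta=\sin^2y_1$, we have excluded self-adjoint extensions with domain in $H^2_\loc$, but we have not decided whether the closure of $H$ is self-adjoint on a larger domain. Finally, our self-adjointness results assume a smooth boundary, so they do not cover the corners in the many-particle model of \cite[Sec.~6]{Tum}.

\begin{thebibliography}{99}

\bibitem{AIM05} M. Asorey, A. Ibort, and G. Marmo: Global theory of quantum boundary conditions and topology change. \textit{Int. J. Mod. Phys. A} \textbf{20}: 1001 (2005)

\bibitem{BD08} M.V. Berry and M.R. Dennis: Boundary-condition-varying circle billiards and gratings: the Dirichlet singularity. \textit{J. Phys. A} \textbf{41}: 135203 (2008)

\bibitem{BL} T. Binz and J. Lampart: An abstract framework for interior-boundary conditions. arXiv:2103.17124

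\bibitem{Hor} L. H\"ormander: \textit{The Analysis of Linear Partial Differential Operators III.} Springer (1985)

\bibitem{ILP15} A. Ibort, F. Lled\'o, and J.M. P\'erez-Pardo: Self-adjoint extensions of the Laplace--Beltrami operator and unitaries at the boundary. \textit{J. Funct. Anal.} \textbf{268}: 634 (2015)

\bibitem{Kan76} Y. Kannai: Hypoellipticity of certain degenerate elliptic boundary value problems. \textit{Trans. Amer. Math. Soc.} \textbf{217}: 311--328 (1976)

\bibitem{Kato} T. Kato: \textit{Perturbation Theory for Linear Operators}, 2nd ed. Springer (1976)

\bibitem{LSTT18} J. Lampart, J. Schmidt, S. Teufel, and R. Tumulka: Particle creation at a point source by means of interior-boundary conditions. \textit{Math. Phys. Anal. Geom.} \textbf{21}: 12 (2018)

\bibitem{LM} J.-L. Lions and E. Magenes: \textit{Non-Homogeneous Boundary Value Problems and Applications I.} Springer (1972)

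\bibitem{MR09} M. Marletta and G. Rozenblum: A Laplace operator with boundary conditions singular at one point. \textit{J. Phys. A} \textbf{42}: 125204 (2009)

\bibitem{NP18} S.A. Nazarov and N. Popoff: Self-adjoint and skew-symmetric extensions of the Laplacian with singular Robin boundary condition. arXiv:1711.09654

\bibitem{Pos20} A. Posilicano: On the self-adjointness of $H+A^*+A$. \textit{Math. Phys. Anal. Geom.} \textbf{23}: 37 (2020)

\bibitem{STT19} J. Schmidt, S. Teufel, and R. Tumulka: Interior-boundary conditions for many-body Dirac operators and codimension-1 boundaries. \textit{J. Phys. A} \textbf{52}: 295202 (2019)

\bibitem{Tai95} K. Taira: \textit{Analytic Semigroups and Semilinear Initial Boundary Value Problems.} Cambridge University Press (1995)

\bibitem{TT16} S. Teufel and R. Tumulka: Avoiding ultraviolet divergence by means of interior--boundary conditions. arXiv:1506.00497

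\bibitem{TT21} S. Teufel and R. Tumulka: Hamiltonians without ultraviolet divergence for quantum field theories. \textit{Quantum Stud. Math. Found.} \textbf{8}: 17 (2021)

\bibitem{Tum} R. Tumulka: Interior-boundary conditions for Schr\"odinger operators on codimension-1 boundaries. \textit{J. Phys. A} \textbf{53}: 155201 (2020). We refer throughout to the version of August 2018, arXiv:1808.06262

\bibitem{Wie58} E. Wienholtz: Halbbeschr\"ankte partielle Differentialoperatoren zweiter Ordnung vom elliptischen Typus. \textit{Math. Ann.} \textbf{135}: 50 (1958)

\bibitem{Yaf92} D.R. Yafaev: On a zero-range interaction of a quantum particle with the vacuum. \textit{J. Phys. A} \textbf{25}: 963 (1992)

\end{thebibliography}

\end{document}
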